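\documentclass{elsart}
\usepackage{indentfirst,amsfonts,amssymb,amsmath}

\begin{document}

\begin{frontmatter}

\title{Long-term leakage current induced by hadrons in silicon detectors:
sharp limits for coupled and clustered defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leakage current of irradiated silicon is evaluated without supposing
that the defect levels are independent. For any number of charge states and
any charge transfer obeying detailed balance, the generation current per
unit volume is shown to be at most $qn_i/\sqrt{\tau_n\tau_p}$, where
$\tau_n$ and $\tau_p$ are the trapping times. The exact supremum of the
generation rate at given capture coefficients and emission times is
obtained. Transfer among $N$ divacancies raises the current by at most a
factor close to $N$, so that equations for mean occupancies can overestimate
the current of a pair a hundredfold. For large clusters with fast transfer,
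the current is found in closed form. If the charging energy is negligible,
it lies in an explicit interval that does not depend on the levels or cross
sections of the oxygen complexes in the cluster. The results are applied to
ten years of operation at the LHC and in near Earth orbit.

\medskip
\textbf{PACS}: \\
29.40.Wk: Solid-state detectors\\
61.80.Az: Theory and models of radiation effects\\
72.20.Jv: Charge carriers: generation, recombination, lifetime and trapping
\end{abstract}

\end{frontmatter}

\section{Introduction}

The reverse current of a silicon detector grows with hadron exposure, and is
one of the quantities that limit its useful life at colliders and in space.

I.~Lazanu and S.~Lazanu \cite{LL} estimated this current for ten years at
the LHC and in orbit. They distributed the defects uniformly and added the
Shockley--Read--Hall (SRH) currents \cite{SRH} of uncoupled levels. Standard
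and oxygenated silicon gave comparable currents at the LHC rate, through a
compensation that involves an assumed cross section for $V_2O$. At the
cosmic rate, oxygen was found to be beneficial.

The hypothesis of uncoupled levels is doubtful for hadrons. After neutron
irradiation, Watts et al.\ \cite{watts} measured currents 50 to 600 times
the SRH value for the observed defects, and proposed charge transfer between
neighbouring centres as the cause. Gill, Hall and MacEvoy \cite{gill}
developed this mechanism for clustered divacancies, and Schenk and Krumbein
\cite{SK} gave a model of two coupled levels. The measured current is also
independent of the oxygen content \cite{moll99,moll02}, which is usually
attributed to clusters \cite{huhtinen}. Exact statistics are known for one
centre with several charge states \cite{SS,wang,kang} or with excited states
\cite{alk}. To our knowledge, it has not been established how much current
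an arbitrary coupled system can generate, nor how many centres are needed
for a given enhancement.

In the present paper both questions are answered from the full master
equation of a cluster, and the influence of oxygen is reconsidered on this
basis. The tools are the relative entropy argument for Markov processes
\cite{schnak}, Jensen's inequality, and the flux balance of Sah and Shockley
\cite{SS}. All the numbers below are published values or direct evaluations
of the formulae derived here.

\section{Main hypotheses of the model}

A cluster is a group of centres that can exchange charge with each other; an
isolated defect is a particular case. It has finitely many states $\mu$,
each specifying the charges and configurations of all its centres. A state
has $Q_\mu$ excess electrons, a free energy $F_\mu$, and the weight
\begin{equation}
w_\mu=\exp\left[-(F_\mu-Q_\mu E_i)/k_BT\right],
\end{equation}
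where $E_i$ is the intrinsic level. The $F_\mu$ are arbitrary, so they may
contain degeneracies, strain and Coulomb interactions.

Two kinds of transitions are allowed. \emph{Internal} transitions, such as
charge transfer or reconfiguration, conserve $Q$. Their rates are subject
only to detailed balance:
\begin{equation}
w_\mu k_{\mu\nu}=w_\nu k_{\nu\mu}. \label{db}
\end{equation}
The exchange with the bands takes place through \emph{channels}. In a
channel $\gamma$, the capture of an electron or of a hole takes a state
$\mu$ into a state $\nu$, and emission reverses the process:
\begin{equation}
\text{rate}(\mu\to\nu)=n_\gamma c_\gamma,\qquad
\text{rate}(\nu\to\mu)=n_ic_\gamma\,w_\mu/w_\nu . \label{chan}
\end{equation}
Here $c_\gamma$ is the capture coefficient (cross section times thermal
velocity), $n_i$ is the intrinsic concentration, and $n_\gamma$ is the free
carrier concentration, $n$ or $p$. The sums of $c_\gamma$ over the electron
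and over the hole captures possible in state $\mu$ are denoted by $C_n(\mu)$
and $C_p(\mu)$.

The electronic processes are supposed fast compared with annealing, and
every state is supposed accessible from every other. The cluster then has a
unique stationary distribution $\pi_\mu>0$, with averages written
$\langle\cdot\rangle$. Since $\langle Q\rangle$ is constant, the net
emission rates of electrons and of holes have a common value $U$, the
generation rate of the cluster. Impact ionisation is not considered.

As an example, the divacancy is described by the states $-$, $0$, $+$, with
weights $a$, $1$, $b$. The coefficients $c_n^0$, $c_n^+$, $c_p^0$, $c_p^-$
are labelled by the charge before capture, and we take $c_n^+\ge c_n^0$ and
$c_p^-\ge c_p^0$. The nominal levels $E_c-0.42$~eV and $E_v+0.20$~eV lie
0.14~eV above and 0.36~eV below midgap. At 20$^\circ$C this gives
\begin{equation}
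a=3.9\cdot10^{-3},\qquad b=6.5\cdot10^{-7}. \label{ab}
\end{equation}
For $n=p=0$, an isolated divacancy generates at the rate \cite{SS}
\begin{equation}
U_1=\frac{n_i\,(a\,c_p^-+b\,c_n^+)}
{1+a^2c_p^-/c_n^0+b^2c_n^+/c_p^0}. \label{U1}
\end{equation}
Enhancement factors will be referred to this value.

\section{Radiation environments at the LHC and in near Earth orbit}

We adopt the rates of vacancy-interstitial pair production of reference
\cite{LL}: $7\cdot10^8$~cm$^{-3}$s$^{-1}$ in the inner LHC tracker, and
$2\cdot10^2$~cm$^{-3}$s$^{-1}$ for cosmic protons. A divacancy consumes two
vacancies. Whatever the reaction constants and the impurity content, ten
years of irradiation therefore produce at most
\begin{equation}
N_T=1.1\cdot10^{17}\ \text{cm}^{-3}\ \text{(LHC)},\qquad
N_T=3.2\cdot10^{10}\ \text{cm}^{-3}\ \text{(orbit)} \label{NT}
\end{equation}
divacancies. Thermally produced vacancies are not counted.

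The standard and oxygenated materials of \cite{LL} contain $2\cdot10^{15}$
and $4\cdot10^{17}$ oxygen atoms per cm$^3$. A sphere of radius 10~nm, taken
as an illustration of a cascade core, holds on average 0.008 and 1.7 of
these atoms respectively. This motivates treating a cascade cluster as many
divacancies accompanied by a few impurity complexes.

\section{Estimated damage in silicon detectors}

\subsection{Microscopic level - the generation rate of one cluster}

\subsubsection{Limit imposed by the capture coefficients}

\textbf{Result 1.} \emph{For any cluster and any $n,p\ge0$ for which $U>0$,}
\begin{equation}
\left(n+\frac{U}{\langle C_n\rangle}\right)
\left(p+\frac{U}{\langle C_p\rangle}\right)\le n_i^2 . \label{R1}
\end{equation}
\emph{In particular, $U\le n_i\sqrt{\langle C_n\rangle\langle C_p\rangle}$.
A single SRH level gives equality in (\ref{R1}).}

To prove this, put $f_\mu=\pi_\mu/w_\mu$. For a channel as in (\ref{chan}),
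put $M_\gamma=\pi_\mu c_\gamma$ and $z_\gamma=n_if_\nu/f_\mu$. The net
emission flux of the channel is then $M_\gamma(z_\gamma-n_\gamma)$, and each
emission changes $\ln f$ by $-\ln(z_\gamma/n_i)$. In the stationary state
the mean rate of change of $\ln f$ vanishes. With (\ref{db}), this reads
\begin{equation}
\sum_\gamma M_\gamma(z_\gamma-n_\gamma)\ln\frac{z_\gamma}{n_i}
=-\sum_{\{\mu,\nu\}}w_\mu k_{\mu\nu}(f_\mu-f_\nu)\ln\frac{f_\mu}{f_\nu}
\le0 . \label{H}
\end{equation}
The function $(z-n_\gamma)\ln(z/n_i)$ is convex, its second derivative being
$1/z+n_\gamma/z^2$. Divide the channels into groups $S$, each involving one
type of carrier. Let $M_S$ be the sum of the $M_\gamma$ in a group, and
$U_S$ its net emission flux. The mean of $z_\gamma$ in the group, with
weights $M_\gamma$, is $n_S+U_S/M_S$. Jensen's inequality then gives
\begin{equation}
\sum_S U_S\ln\frac{n_S+U_S/M_S}{n_i}\le0 . \label{master}
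\end{equation}
Taking all the electron channels as one group and all the hole channels as
another, one obtains (\ref{R1}). A single level has just two channels, whose
values of $z_\gamma$ have the product $n_i^2$, so equality holds.

\subsubsection{Limit imposed by the emission times}

In the rest of Section 4.1 we take $n=p=0$, as in \cite{LL}, so that no
capture occurs.

\textbf{Result 2.} \emph{Suppose that $C_n\le C_n^*$ and $C_p\le C_p^*$ in
all states. Suppose also that each state with $Q>0$ emits electrons at a
total rate of at least $1/t_n$, and each state with $Q<0$ emits holes at a
total rate of at least $1/t_p$. Put}
\[
\Gamma=n_i\sqrt{C_n^*C_p^*},\qquad x_n=\min(1,\Gamma t_n),\qquad
x_p=\min(1,\Gamma t_p).
\]
\emph{Over all such clusters,}
\begin{equation}
\sup U=\Gamma\,\frac{x_n+x_p}{1+x_nx_p}. \label{R2}
\end{equation}

An emission changes $Q$ by one unit. The electron emission flux from $Q+1$
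to $Q$ therefore equals the hole emission flux from $Q$ to $Q+1$. Call it
$J_Q$, and write
\[
U=U_++U_-,\qquad U_+=\sum_{Q\ge0}J_Q,\qquad U_-=\sum_{Q<0}J_Q .
\]
We group the channels by the carrier and by the value of $Q$ after emission:
\begin{center}
\begin{tabular}{lccl}
carrier & final $Q$ & $U_S$ & $M_S$\\ \hline
electron & $\ge0$ & $U_+$ & $A_n=\sum_{Q_\mu\ge0}\pi_\mu C_n(\mu)$\\
hole & $>0$ & $U_+$ & $B_p=\sum_{Q_\mu>0}\pi_\mu C_p(\mu)$\\
hole & $\le0$ & $U_-$ & $A_p=\sum_{Q_\mu\le0}\pi_\mu C_p(\mu)$\\
electron & $<0$ & $U_-$ & $B_n=\sum_{Q_\mu<0}\pi_\mu C_n(\mu)$
\end{tabular}
\end{center}
Inequality (\ref{master}) becomes
\[
U_+\ln\frac{U_+^2}{n_i^2A_nB_p}+U_-\ln\frac{U_-^2}{n_i^2A_pB_n}\le0 ,
\]
where a term with zero flux is omitted. Since $\ln y\ge1-1/y$,
\begin{equation}
U\le n_i^2\left(\frac{A_nB_p}{U_+}+\frac{A_pB_n}{U_-}\right). \label{split}
\end{equation}

Let $P_+$ and $P_-$ be the probabilities of $Q>0$ and of $Q<0$. Define
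$y_n=\Gamma P_+/U_+$ and $y_p=\Gamma P_-/U_-$, with the value zero if the
corresponding states are absent. The hypothesis on emission gives
$y_n\le\Gamma t_n$ and $y_p\le\Gamma t_p$. The hypothesis on capture gives
$n_i^2A_nB_p\le\Gamma^2(1-P_-)P_+$ and $n_i^2A_pB_n\le\Gamma^2(1-P_+)P_-$.
From (\ref{split}),
\[
U\le\Gamma\left[y_n(1-P_-)+y_p(1-P_+)\right]=\Gamma(y_n+y_p)-y_ny_pU .
\]
Hence $U\le\Gamma(y_n+y_p)/(1+y_ny_p)$. This expression is nondecreasing in
each variable on $[0,1]^2$, which proves the upper bound when both
$\Gamma t_n$ and $\Gamma t_p$ are below 1. Otherwise the right side of
(\ref{R2}) is $\Gamma$, and Result 1 applies.

For the converse, take one state for each $Q=-L,\dots,L$. Join neighbouring
states by an electron channel and a hole channel, with coefficients $C_n^*$
and $C_p^*$. By (\ref{chan}), the two emission rates on a link have the
product $\Gamma^2$, and their ratio is fixed freely by the weights. Choose
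the rates towards $Q=0$ as $\Gamma/x_n$ for $Q>0$ and $\Gamma/x_p$ for
$Q<0$. The hypotheses then hold, and the stationary probabilities are
proportional to $x_n^{2Q}$ and $x_p^{2|Q|}$ on the two sides. Thus
\[
\frac U\Gamma=\frac{\sum_{k=0}^{L-1}(x_n^{2k+1}+x_p^{2k+1})}
{1+\sum_{k=1}^{L}(x_n^{2k}+x_p^{2k})}
\ \longrightarrow\ \frac{x_n+x_p}{1+x_nx_p}\qquad(L\to\infty),
\]
which completes the proof.

\subsubsection{Limit imposed by the number of centres}

Consider now $N$ centres, each of which may be neutral, negative or
positive. Multiple charges and different species are allowed. In every state
of the cluster we require that:
\begin{itemize}
\item each negative centre emits electrons at a rate of at least $1/t_n$,
and each positive centre emits holes at a rate of at least $1/t_p$;
\item a centre contributes to $C_n$ at most $c_n^+$ if it is positive, and
at most $c_n^0\le c_n^+$ otherwise;
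\item a centre contributes to $C_p$ at most $c_p^-$ if it is negative, and
at most $c_p^0\le c_p^-$ otherwise.
\end{itemize}
Put $a=n_ic_n^0t_n$, $b=n_ic_p^0t_p$ and $\bar c=\sqrt{c_n^+c_p^-}$. For
divacancies with unshifted levels, $a$ and $b$ are the weights of Section 2,
by (\ref{chan}).

\textbf{Result 3.} \emph{For every geometry and all transfer rates,}
\begin{equation}
U\le N\left[u_1+(N-1)u_2\right]+N^2u_3 , \label{R3}
\end{equation}
\emph{where}
\[
u_1=n_i(a\,c_p^-+b\,c_n^+),\qquad u_2=n_i(a\,c_p^0+b\,c_n^0),\qquad
u_3=\frac{2n_i\,ab\,\bar c^{\,3}}{c_n^0c_p^0}.
\]

Let $N_+$ and $N_-$ count the positive and the negative centres. Result 1
gives $U\le Nn_i\bar c$. The total hole emission flux is $U$, so
$\langle N_+\rangle\le t_pU$, and
\begin{equation}
A_n\le\langle C_n\rangle\le N\left(c_n^0+c_n^+t_pn_i\bar c\right).
\label{An}
\end{equation}
A state with $Q>0$ has $N_-\ge1$, and hence
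$C_p\le N_-[c_p^-+(N-1)c_p^0]$. It emits electrons at a rate of at least
$N_-/t_n$. Summing over these states,
\[
B_p\le\left[c_p^-+(N-1)c_p^0\right]t_nU_+ .
\]
The last bracket is at most $Nc_p^-$, so that
\[
n_i^2A_nB_p/U_+\le Nn_ia\left[c_p^-+(N-1)c_p^0\right]+N^2u_3/2 .
\]
The same estimate holds with electrons and holes interchanged. Inserting
both in (\ref{split}) proves (\ref{R3}). The term $u_3$ is of second order
in $a$ and $b$. It is shown next that the first order part is attained for
every $N$.

\subsubsection{Exact rate for fast transfer}

Suppose that the internal transitions connect all states of equal $Q$, and
multiply their rates by a factor tending to infinity. Any limit of $\pi$ is
stationary for the internal transitions alone. By (\ref{db}), it has the
form $\pi_\mu=P_Qw_\mu/Z_Q$, with $Z_Q=\sum_{Q_\mu=Q}w_\mu$.

Let $\bar C_n(Q)$ and $\bar C_p(Q)$ be the averages with weights
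$w_\mu/Z_Q$. Summing (\ref{chan}) over the channels gives the rates
\begin{equation}
e_{Q\to Q+1}=n_i\bar C_p(Q+1)\frac{Z_{Q+1}}{Z_Q},\qquad
e_{Q+1\to Q}=n_i\bar C_n(Q)\frac{Z_Q}{Z_{Q+1}}. \label{rates}
\end{equation}
The cluster thus behaves as one Sah--Shockley centre. The balance of the two
fluxes $J_Q$ determines the limit uniquely:
\begin{gather}
\frac{P_{Q+1}}{P_Q}=\frac{\bar C_p(Q+1)}{\bar C_n(Q)}
\left(\frac{Z_{Q+1}}{Z_Q}\right)^2, \label{PQ}\\
U=n_i\sum_Q\sqrt{P_QP_{Q+1}\,\bar C_n(Q)\,\bar C_p(Q+1)} . \label{Ufast}
\end{gather}

For $N$ divacancies, $\sum_QZ_Qz^Q=(1+az+b/z)^N$. If $a,b\to0$ at fixed $N$,
then $P_0\to1$, $Z_1/Z_0\sim Na$ and $\bar C_p(1)\to c_p^-+(N-1)c_p^0$, with
the analogous relations for $Q=-1$. The fluxes other than $J_0$ and $J_{-1}$
are of third order. Hence $U\sim N[u_1+(N-1)u_2]$, as announced.

We now add $m$ impurity complexes with one level each, representing $VO$,
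$VP$ or $V_2O$. Their energies $E_j$ and their capture coefficients are
arbitrary. We also allow a charging energy $\kappa k_BT\,Q^2$, with
$\kappa\ge0$. Then $Z_Q$ is $e^{-\kappa Q^2}$ times the coefficient of $z^Q$
in $(1+az+b/z)^NR(z)$. The function $R$ has a factor $1+v_jz$ for each
acceptor and $1+1/(v_jz)$ for each donor, where $v_j=e^{(E_i-E_j)/k_BT}$.
Define
\begin{equation}
s=\sqrt{c_p^0/c_n^0},\qquad \Gamma_0=Nn_i\sqrt{c_n^0c_p^0},\qquad
x=N(as+b/s), \label{defx}
\end{equation}
and $\varepsilon_j=-\ln(sv_j)$.

\textbf{Result 4.} \emph{Let the transfer be fast, and let $N\to\infty$ with
$a_0=Na>0$, $b_0=Nb>0$ and all other parameters fixed. Then}
\begin{equation}
\frac{U}{\Gamma_0}\to\frac{\sum_Qg_Qg_{Q+1}}{\sum_Qg_Q^2}, \label{R4a}
\end{equation}
\emph{where $g_Q$ is $s^Qe^{-\kappa Q^2}$ times the coefficient of $z^Q$ in
$e^{a_0z+b_0/z}R(z)$. For $\kappa=0$ the limit equals}
\begin{equation}
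H=\frac{\int_0^\pi\cos\phi\;e^{2x\cos\phi}
\prod_j(\cosh\varepsilon_j+\cos\phi)\,d\phi}
{\int_0^\pi e^{2x\cos\phi}\prod_j(\cosh\varepsilon_j+\cos\phi)\,d\phi},
\label{R4b}
\end{equation}
\emph{and for every $m$ and all $E_j$ it satisfies}
\begin{equation}
h(x)\le H\le1,\qquad h(x)=\frac{I_1(2x)}{I_0(2x)} . \label{R4c}
\end{equation}
\emph{Here $I_0$ and $I_1$ are modified Bessel functions, and $H=h(x)$ for
$m=0$.}

The function $(1+az+b/z)^N$ tends to $e^{a_0z+b_0/z}$ uniformly on $|z|=1$,
so $s^QZ_Q\to g_Q>0$ for every $Q$. The sum over all states of $w_\mu$ times
the number of charged divacancies is at most $(a_0+b_0)e^{a_0+b_0}R(1)$. At
fixed $Q$, the mean number of charged divacancies therefore stays bounded.
It follows that $\bar C_n(Q)/N\to c_n^0$ and $\bar C_p(Q)/N\to c_p^0$, and
(\ref{PQ}) gives $P_Q/P_0\to g_Q^2/g_0^2$.

It remains to control large $|Q|$. For $Q>m$, at least $Q-m$ divacancies are
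negative, and the charging energy only accelerates their emission. Thus
$e_{Q\to Q-1}\ge(Q-m)Nn_ic_n^0/a_0$. By (\ref{rates}), the product
$e_{Q-1\to Q}\,e_{Q\to Q-1}$ is at most a constant times $N^2$. Consequently
\[
\frac{P_Q}{P_{Q-1}}=\frac{e_{Q-1\to Q}}{e_{Q\to Q-1}}
\le\frac{\text{const}}{(Q-m)^2}
\]
uniformly in $N$, and similarly for $Q<-m$. Dominated convergence in the
normalisation of $P_Q$ and in (\ref{Ufast}) yields (\ref{R4a}).

For $\kappa=0$, the quantity $|\sum_Qg_Qe^{iQ\phi}|^2$ is a constant times
$e^{2x\cos\phi}\prod_j(\cosh\varepsilon_j+\cos\phi)$. Parseval's identity
turns (\ref{R4a}) into (\ref{R4b}), and clearly $H\le1$. Under the
normalised weight $e^{2x\cos\phi}$, the mean of $\cos\phi$ is $h(x)$. The
product over $j$ is a nonnegative, nondecreasing function of $\cos\phi$, so
its covariance with $\cos\phi$ is nonnegative. This is the inequality
$H\ge h(x)$, and the proof is complete.

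The function $h$ behaves as $x$ for small $x$, and as $1-1/(4x)$ for large
$x$. It increases, since $h'$ is twice the variance of $\cos\phi$. The ratio
$h(x)/x$ decreases, since it is the mean of $1/(k+1)$ with weights
$x^{2k}/k!^2$. Hence $h(x)\ge h(1)\min(1,x)$, where $h(1)>0.69$.

For pure divacancy clusters with unshifted levels and \emph{arbitrary}
transfer rates, (\ref{R1}), (\ref{R3}), (\ref{An}) and its analogue for
holes give $\limsup U/\Gamma_0\le\min(1,x)$ in the same limit. No geometry
or transfer mechanism can therefore exceed the law $\Gamma_0h(x)$ by more
than a factor 1.45, and this margin disappears for both small and large $x$.

\subsection{Macroscopic level - the leakage current}

\subsubsection{Relation with charge trapping}

Let $I$ be the generation current per unit volume. The trapping rates
$1/\tau_n$ and $1/\tau_p$ of free carriers are the sums of
$\langle C_n\rangle$ and $\langle C_p\rangle$ over all the clusters and
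isolated defects in unit volume. Adding their inequalities (\ref{H}) before
applying Jensen's inequality, we obtain for $I>0$
\begin{equation}
\left(n+\frac{\tau_nI}{q}\right)\left(p+\frac{\tau_pI}{q}\right)\le n_i^2,
\qquad\text{hence}\qquad
I\le\frac{qn_i}{\sqrt{\tau_n\tau_p}} . \label{macro}
\end{equation}
No defect parameter appears in this relation. Within the hypotheses of
Section 2, it holds for every material, fluence and annealing history.

A strong field may multiply the emission rates in (\ref{chan}) by factors of
at most $\lambda_n$ for electrons and $\lambda_p$ for holes. For $n=p=0$
these factors can be absorbed in the $c_\gamma$, and the bound on $I$ is
then multiplied by $\sqrt{\lambda_n\lambda_p}$.

In terms of the fluence $\Phi$, write $I=\alpha\Phi$ and
$1/\tau_{n,p}=\beta_{n,p}\Phi$. Then (\ref{macro}) reads
$\alpha\le qn_i\sqrt{\beta_n\beta_p}$. After neutron irradiation, $\beta_n$
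and $\beta_p$ are about $4\cdot10^{-16}$ and $6\cdot10^{-16}$~cm$^2$/ns
\cite{kram}. With $n_i=5.4\cdot10^9$~cm$^{-3}$ at 20$^\circ$C, the limit is
about $4\cdot10^{-16}$~A/cm. The measured value after standard annealing,
$4\cdot10^{-17}$~A/cm \cite{moll99}, is about a tenth of it. This comparison
is only indicative: the trapping data refer to $-10^\circ$C, and they miss
traps that release the carrier within the measuring time.

\subsubsection{Cluster size required by the excess current}

Take divacancies with the unshifted levels (\ref{ab}), and let their four
capture coefficients lie within a factor 100 of each other. Then
$u_2\le u_1$ and $u_3/u_1\le2\cdot10^4\,b=0.013$, while the denominator of
(\ref{U1}) is below 1.002. Result 3 gives $U\le1.02\,N^2U_1$. Summing over
the clusters,
\begin{equation}
\frac{I}{qN_TU_1}\le1.02\,\overline N,\qquad
\overline N=\frac{\sum N^2}{\sum N}, \label{enh}
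\end{equation}
where $\overline N$ is the mean size of the cluster to which a divacancy
belongs. To produce the factors 50 and 600 of reference \cite{watts} by
transfer among such divacancies, one needs $\overline N\ge49$ and
$\overline N\ge588$ respectively. Smaller clusters can do so only if their
levels or capture coefficients are themselves modified.

This restriction is lost if the occupancies of different centres are treated
as independent, as in the coupled level model \cite{SK}. Let
$\rho_-,\rho_0,\rho_+$ be the mean occupancies. In that approximation, fast
transfer imposes $\rho_-=az\rho_0$ and $\rho_+=b\rho_0/z$ for some $z$. The
electron and hole emission rates become $n_iz\langle C_n\rangle$ and
$n_i\langle C_p\rangle/z$. Equating them gives equality in Result 1,
whatever the size of the cluster.

For equal capture coefficients, the approximation thus predicts an
enhancement close to $1/(a+b)\approx250$, even for a pair. By (\ref{enh}),
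the true enhancement for a pair is at most 2.04. The difference arises
because a transferred electron stays next to the positive centre that it has
left. Its return is far more probable than the product $\rho_+\rho_-$
suggests.

The uniform distribution used in \cite{LL} can also be tested. Let the
divacancies be placed independently at random, with transfer possible up to
a distance $r$, and put $\eta=4\pi r^3N_T/3$. The mean number of
self-avoiding chains of $k$ links starting at a given divacancy is $\eta^k$.
Every member of its cluster ends such a chain, so
$\overline N\le1/(1-\eta)$ for $\eta<1$. For $r=5$~nm, (\ref{NT}) gives
$\eta<0.06$ at the LHC and $\eta<2\cdot10^{-8}$ in orbit. By (\ref{enh}),
transfer between uniformly distributed divacancies then adds less than 9\%
to their current during the whole ten years, however fast it is.

\subsubsection{Influence of oxygen}

Compare two large clusters, in standard and in oxygenated silicon, that
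differ by the replacement of a fixed number of divacancies with impurity
complexes. In the limit of Result 4 they have the same $x$, and the ratio of
their $\Gamma_0$ tends to 1. For negligible charging energy, (\ref{R4c})
gives
\begin{equation}
h(x)\le\frac{U_{\rm oxygenated}}{U_{\rm standard}}\le\frac1{h(x)} .
\label{oxy}
\end{equation}
If the standard cluster contains no impurity, the lower bound becomes 1, so
oxygen cannot reduce its current. For $x=4$, which corresponds to about
$10^3$ unshifted divacancies with equal capture coefficients, $h=0.935$ and
the two limiting currents agree within 7\%.

In contrast with the compensation found in \cite{LL}, relation (\ref{oxy})
requires no knowledge of the level or of the cross sections of $V_2O$. It
refers to a single cluster, so it applies at the cosmic rate as well as at
the LHC rate. Where clusters with large $x$ carry the current, no
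appreciable benefit from oxygen is expected in either environment, in line
with the material independence reported in \cite{moll99,moll02}.

The scope of this last conclusion is narrower than that of Results 1--3. It
is a large cluster limit, and it requires fast transfer and $\kappa=0$. For
compact clusters the charging energy matters ($\kappa\approx0.3$ for a
uniformly charged sphere of radius 10~nm), and (\ref{R4a}) must be used
instead. The distribution of cluster sizes and its annealing are inputs to
the present theory, so no absolute value of $\alpha$ is predicted.

\section{Summary}

The estimate of the long-term leakage current has been extended from
independent levels to arbitrary coupled defects obeying detailed balance.
The current is bounded by the trapping times through (\ref{macro}), and the
exact supremum of the generation rate at given capture coefficients and
emission times is (\ref{R2}).

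Charge transfer among $N$ divacancies with unshifted levels enhances the
current by at most a factor close to $N$. Neither pairs nor uniformly
distributed divacancies of this kind can account for the measured excess
over the SRH value; clusters of about fifty centres or more are necessary.

For large clusters with fast transfer, the current is given by (\ref{R4a}).
When the charging energy is negligible, oxygen changes it by at most the
factor $I_0(2x)/I_1(2x)$, at the LHC and in orbit alike.

\begin{thebibliography}{99}
\bibitem{LL} I. Lazanu, S. Lazanu, Long-term damage induced by hadrons in
silicon detectors for uses at the LHC-accelerator and in space missions,
arXiv:hep-ph/0209086.
\bibitem{SRH} W. Shockley, W.T. Read, Phys. Rev. 87 (1952) 835;
R.N. Hall, Phys. Rev. 87 (1952) 387.
\bibitem{watts} S.J. Watts et al., IEEE Trans. Nucl. Sci. 43 (1996) 2587.
\bibitem{gill} K. Gill, G. Hall, B. MacEvoy, J. Appl. Phys. 82 (1997) 126.
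\bibitem{SK} A. Schenk, U. Krumbein, J. Appl. Phys. 78 (1995) 3185.
\bibitem{moll99} M. Moll, E. Fretwurst, G. Lindstr\"om, Nucl. Instr. Meth.
A 426 (1999) 87.
\bibitem{moll02} M. Moll, E. Fretwurst, M. Kuhnke, G. Lindstr\"om, Nucl.
Instr. Meth. B 186 (2002) 100.
\bibitem{huhtinen} M. Huhtinen, Nucl. Instr. Meth. A 491 (2002) 194.
\bibitem{SS} C.-T. Sah, W. Shockley, Phys. Rev. 109 (1958) 1103.
\bibitem{wang} S. Wang, M. Huang, S.-H. Wei, X.-G. Gong, S. Chen,
arXiv:2502.16846.
\bibitem{kang} J. Kangsabanik, K.S. Thygesen, arXiv:2507.18011.
\bibitem{alk} A. Alkauskas et al., Phys. Rev. B 93 (2016) 201304,
arXiv:1605.05673.
\bibitem{schnak} J. Schnakenberg, Rev. Mod. Phys. 48 (1976) 571.
\bibitem{kram} G. Kramberger, V. Cindro, I. Mandi\'c, M. Miku\v z,
M. Zavrtanik, Nucl. Instr. Meth. A 481 (2002) 297.
\end{thebibliography}

\end{document}
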